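\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{observation}{Observation}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\under}{\trianglelefteq}
\newcommand{\cls}{\mathfrak{C}}

\title{Counting and Enumerating\\Crossing-free Geometric Graphs with a Taut Chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wettstein showed that seven classes of crossing-free geometric graphs on $n$ points can be represented by the source-sink paths of directed acyclic graphs of size $O(c^nn^3)$. We give a short, self-contained proof. Its main ingredient is that the segments which can be placed on top of a given set of segments are exactly those on or above a single monotone chain.

The simpler proof also gives better bounds. The base $c$ drops from $2.83929$ to $2$ for all crossing-free graphs, and from the previous best value $6$ to $5$ for spanning trees. We recover the known base $2$ for convex partitions, perfect matchings, convex subdivisions and triangulations, and the known base $4$ for spanning cycles. Each representation can be built in time $O(c^nn^4)$.
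\end{abstract}

\section{Introduction}

Fix a set $P$ of $n\ge3$ points in the plane, no three on a line. A \emph{geometric graph} on $P$ is a set of segments with endpoints in $P$. It is \emph{crossing-free} if no two of them share an interior point. We want to count and list all such graphs, or those of a special kind, such as triangulations or spanning trees.

Alvarez and Seidel \cite{AS13} counted triangulations in time $O(2^nn^2)$. They sweep a marked monotone chain across the triangles, which turns triangulations into paths in a directed acyclic graph. Wettstein \cite{W17} obtained such \emph{combination graphs} for all the classes in Table~\ref{tab:bases}. Nakahata, Horiyama, Minato and Yamanaka \cite{NHMY20} simplified and improved his treatment of spanning trees and cycles, using his framework and its lemmas as their foundation. For counting alone, the $n^{O(\sqrt n)}$ algorithms of Marx and Miltzow \cite{MM16} are asymptotically faster. They are much more involved, and they do not provide this representation by paths.

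\begin{table}[ht]
\centering
\begin{tabular}{lccc}
\toprule
 & \cite{W17} & \cite{NHMY20} & here\\
\midrule
All crossing-free graphs & 2.83929 & & 2\\
Convex partitions, perfect matchings & 2 & & 2\\
Convex subdivisions, triangulations & 2 & & 2\\
Spanning trees & 7.04313 & 6 & 5\\
Spanning cycles & 5.61804 & 4 & 4\\
\bottomrule
\end{tabular}
\caption{Bases $c$ for which combination graphs of size $O(c^nn^3)$ are obtained.}
\label{tab:bases}
\end{table}

The earlier proofs describe a partial graph by a colouring of $P$. For each class they show that the partial graphs form a \emph{serializable} family and that equality of descriptions is a \emph{coherent} relation, sometimes also a \emph{progressive} one. For all crossing-free graphs three colours are used, and a case analysis of colour patterns lowers the base from $3$ to $2.83929$.

We replace this by two lemmas. Lemma~\ref{lem:order} characterizes the order in which the pieces are inserted by two explicit conditions, once for all classes. Lemma~\ref{lem:chain} shows that a chain, pulled taut after every insertion, tests the first condition exactly. The second condition involves only the previous piece. There are $2^{n-2}$ chains, so no equivalence relations or colour patterns have to be analysed. To our knowledge, this use of a taut chain and the two improved bases are new.

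The other ingredients have earlier sources. The insertion order is that of \cite{AS13,W17}. Its existence rests on the acyclicity theorem of Guibas and Yao \cite{GY80}, for which we include a standard argument. Its local description is an instance of the normal forms for partially commuting letters studied by Diekert \cite{D88}. The states and the transition counts in Sections~\ref{sec:pt} and~\ref{sec:sd} come from \cite{W17}. Recording connectivity by a non-crossing partition, and the states in Section~\ref{sec:sc}, come from \cite{NHMY20}. In these places our contribution is a short direct verification. No lemma of these papers is assumed.

\section{Definitions and Results}

A \emph{unit} is the convex hull of a non-empty subset of $P$, so it is a point, a segment or a convex polygon. A \emph{face} is a two-dimensional unit with no point of $P$ in its interior. A \emph{packing} is a set of units with pairwise disjoint relative interiors.

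All our objects are packings. Crossing-free graphs are the packings of segments. A \emph{convex partition} is a set of pairwise disjoint units that cover $P$. It is a \emph{perfect matching} if all its units are segments. A \emph{convex subdivision} is a packing of faces whose union is the convex hull of $P$. It is a \emph{triangulation} if all its faces are triangles.

\begin{definition}[\cite{W17}]
A \emph{combination graph} is an acyclic directed multigraph with a source $\bot$ and a sink $\top$, in which every edge not entering $\top$ is labelled by a unit. It \emph{represents} a class $\cls$ of packings if taking the set of labels is a bijection from its $\bot$-$\top$ paths to $\cls$. Its \emph{size} is its number of vertices plus its number of edges.
\end{definition}

The following five statements imply Theorems~1--7 of \cite{W17}.

\begin{theorem}[All geometric graphs]\label{thm:pg}
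The crossing-free graphs on $P$ are represented by a combination graph of size $O(2^nn^3)$.
\end{theorem}

\begin{theorem}[Partitions]\label{thm:pt}
The convex partitions of $P$ are represented by a combination graph of size $O(2^nn^3)$, and so are the perfect matchings.
\end{theorem}

\begin{theorem}[Subdivisions]\label{thm:sd}
The convex subdivisions of $P$ are represented by a combination graph of size $O(2^nn^3)$, and so are the triangulations.
\end{theorem}

\begin{theorem}[Spanning trees]\label{thm:st}
The crossing-free spanning trees on $P$ are represented by a combination graph of size $O(5^nn^3)$.
\end{theorem}

\begin{theorem}[Spanning cycles]\label{thm:sc}
The crossing-free spanning cycles on $P$ are represented by a combination graph of size $O(4^nn^3)$.
\end{theorem}

Section~\ref{sec:rep} shows that each graph can be built within $n$ times its size bound, and then used for counting and listing. For completeness, we also derive the remaining theorem of \cite{W17}.

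\begin{theorem}\label{thm:enum}
Convex partitions and perfect matchings can be listed with polynomial delay, including the delay before the first output.
\end{theorem}

\section{The Abstract Framework}

Rotate $P$ so that its $x$-coordinates are distinct, and number the points $p_1,\dots,p_n$ from left to right. The leftmost and rightmost points of a unit $u$ are $p_{\ell(u)}$ and $p_{r(u)}$. The words \emph{above} and \emph{below} are strict and refer to a common vertical line. A point said to be above or below a unit does not belong to it. For sets $A,B$ in the plane we write
\[
A\under B \quad\text{if no point of $B$ is below a point of $A$.}
\]
This relation is not transitive.

The \emph{span} of a unit is the projection of its relative interior to the $x$-axis. It is an open interval or a single point. Two units \emph{overlap} if their spans meet. Otherwise one span precedes the other, and we call the first unit \emph{left of} the second. For distinct units, $v$ is left of $u$ exactly when $r(v)\le\ell(u)$.

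\begin{observation}\label{obs}
Distinct units $u,v$ satisfy both $u\under v$ and $v\under u$ if and only if they do not overlap. If their relative interiors are disjoint, they satisfy at least one of these relations. Crossing segments satisfy neither.
\end{observation}

\begin{proof}
If $u,v$ do not overlap, a vertical line that meets both meets them only in a common point of $P$. If they overlap and both relations hold, every vertical line through both spans meets them in one and the same point. This excludes polygons, and general position then forces $u=v$. Overlapping units with disjoint relative interiors are weakly separated by a line. It cannot be vertical, so one relation holds. The last claim is clear.
\end{proof}

\begin{definition}
A sequence $u_1,\dots,u_k$ of units is \emph{canonical} if
\begin{enumerate}
\item[\rm(C1)] $u_i\under u_j$ whenever $i<j$, and
\item[\rm(C2)] no $u_{i+1}$ is equal to or left of $u_i$.
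\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:order}
No unit occurs twice in a canonical sequence, and every packing has exactly one canonical order.
\end{lemma}

\begin{proof}
A sequence satisfying (C2) has the following property.
\begin{quote}
$(*)$ It cannot get from a term right of $u$ to $u$ itself through terms that do not overlap $u$.
\end{quote}
Indeed, the last of these terms that is right of $u$ would be followed by a term to its left.

\emph{No repetition.} Consider two successive occurrences of $u$. By (C1) and Observation~\ref{obs}, no term between them overlaps $u$. By (C2), the term after the first occurrence is therefore right of $u$. This contradicts $(*)$.

\emph{Uniqueness.} Take two different canonical orders and delete their common prefix, so that they begin with $u$ and $v\ne u$. Every term that precedes $u$ in the second order follows $u$ in the first, and hence does not overlap $u$. This applies to $v$, and by symmetry we may assume that $v$ is right of $u$. Then the second order contradicts $(*)$.

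\emph{Existence.} Draw an arrow $u\to v$ between distinct overlapping units of the packing if $u\under v$. Each overlapping pair gets exactly one arrow, and (C1) says that all arrows point forward. Units whose spans share a point are linearly ordered by the arrows, from bottom to top. Suppose there is a directed cycle. In a shortest one, choose $u$ with $r(u)$ minimal. The spans of its two neighbours meet the span of $u$ and end no earlier, so the three spans share a point. Hence $u$ can be skipped, a contradiction.

So some order satisfies (C1). Choose one with the fewest pairs in which the later unit is left of the earlier one. Swapping two adjacent terms that violate (C2) would preserve (C1) and reduce this number. Thus (C2) holds too.
\end{proof}

We describe combination graphs by deterministic finite \emph{automata}. In each state, a unit is either refused, or \emph{admitted} and leads to a specified next state. A sequence is \emph{read} if, beginning in the start state, all its terms are admitted. It is \emph{accepted} if it also ends in an accepting state.

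\begin{lemma}\label{lem:aut}
Suppose that an automaton reads only canonical sequences, and accepts exactly the canonical orders of the members of $\cls$. Take its reachable states and their transitions, let $\bot$ be the start state, and join the accepting states to a new vertex $\top$. The result is a combination graph representing $\cls$.
\end{lemma}

\begin{proof}
A directed cycle would allow a unit to be read twice. The $\bot$-$\top$ paths correspond bijectively to the accepted sequences, and these correspond bijectively to $\cls$ by Lemma~\ref{lem:order}.
\end{proof}

\section{Three Simple Applications}

\subsection{All Crossing-free Graphs}\label{sec:pg}

A \emph{chain} is an $x$-monotone polygonal path from $p_1$ to $p_n$ with vertices in $P$. It is determined by its vertex set, so there are $2^{n-2}$ chains. By general position, the only points of $P$ on a chain are its vertices.

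\begin{lemma}\label{lem:chain}
Let $\gamma$ be a chain and $e$ a segment with $\gamma\under e$. There is a chain $\gamma\vee e$, lying on or above $\gamma$ and having $e$ as an edge, such that for every segment $f$ with endpoints in $P$,
\[
(\gamma\vee e)\under f \quad\Longleftrightarrow\quad \gamma\under f \ \text{ and }\ e\under f .
\]
\end{lemma}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.1]
\fill[black!10] (1,0.2)--(2.4,0.75)--(3.2,1.8)--(3.2,2.4)--(1,2.4)--cycle;
\draw[dotted] (1,-0.4)--(1,2.4) (3.2,-0.4)--(3.2,2.4)
              (5.8,-0.4)--(5.8,2.4) (8,-0.4)--(8,2.4);
\draw[dashed] (1,0.2)--(4.2,0.5)--(5,0)--(8,0.6);
\draw[thick] (0,0.6)--(1,0.2)--(2.4,0.75)--(3.2,1.8)--(5.8,1.6)
             --(6.6,0.75)--(8,0.6)--(9,0.2);
\foreach \x/\y in {0/0.6,1/0.2,1.8/1.6,2.4/0.75,2.7/-0.2,3.2/1.8,4.2/0.5,
                   4.7/1.1,5/0,5.8/1.6,6.6/0.75,7.3/1.7,8/0.6,9/0.2}
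  \fill (\x,\y) circle (1.5pt);
\node[below left] at (1,0.2) {$p$};
\node[above right] at (3.2,1.8) {$a$};
\node[above right] at (5.8,1.6) {$b$};
\node[above right] at (8,0.6) {$q$};
\node at (4.5,1.92) {$e$};
\node at (3.7,0.2) {$\gamma$};
\node at (2.55,1.3) {$\lambda$};
\node at (6.5,1.2) {$\rho$};
\node at (1.4,2.1) {$K$};
\end{tikzpicture}
\caption{The solid chain $\gamma\vee e$ replaces the dashed part of $\gamma$.}
\label{fig:chain}
\end{figure}

\begin{proof}
Let $a$ and $b$ be the left and right endpoints of $e$; see Figure~\ref{fig:chain}. Let $p$ be the last vertex of $\gamma$ that is not to the right of $a$. In the closed vertical strip between $p$ and $a$, the chain $\gamma$ is straight. Let $Q$ be the set of points of $P$ in this strip that are on or above $\gamma$. The lower convex hull $\lambda$ of $Q$ is a path from $p$ to $a$ on or above $\gamma$; it is a single point if $p=a$. Symmetrically, define a path $\rho$ from $b$ to the first vertex $q$ of $\gamma$ that is not to the left of $b$. Obtain $\gamma\vee e$ by replacing the part of $\gamma$ between $p$ and $q$ with $\lambda$, $e$, $\rho$.

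This chain lies on or above $\gamma$ and contains $e$, which gives ``$\Rightarrow$''. Conversely, let $\gamma\under f$ and $e\under f$. By symmetry, it suffices to check $\lambda\under f$. The region $K$ on or above $\lambda$ is convex. Consider the part of $f$ in the strip, if there is any. Each of its ends is one of the following:
\begin{itemize}
\item an endpoint of $f$, which belongs to $Q$ because $\gamma\under f$;
\item a point on the left side of the strip, which is on or above $p$ because $\gamma\under f$;
\item a point on the right side of the strip, which is on or above $a$ because $e\under f$.
\end{itemize}
So both ends lie in $K$, and hence so does the whole part.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pg}]
A state is a chain $\gamma$ with a marked edge $e$. The start state is the lower hull of $P$, with no edge marked. Admit a segment $f$ if $\gamma\under f$ and $f$ is neither equal to nor left of the marked edge. The next state is $(\gamma\vee f,f)$. All states accept.

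Initially every segment $f$ satisfies $\gamma\under f$. By Lemma~\ref{lem:chain} and induction, after reading $e_1,\dots,e_k$ we have $\gamma\under f$ if and only if $e_i\under f$ for all $i$. So the chain tests (C1), the mark tests (C2), and the automaton accepts exactly the canonical sequences of segments. Their terms are distinct by Lemma~\ref{lem:order} and do not cross by Observation~\ref{obs}. Thus Lemma~\ref{lem:aut} applies. There are at most $2^nn$ states, each with at most $n^2$ transitions.
\end{proof}

\subsection{Crossing-free Partitions}\label{sec:pt}

In this subsection and the next, a state includes a \emph{marker} $m$, initially $0$. A unit $u$ is admitted only if $r(u)>m$, and reading it sets $m=\ell(u)$. For distinct units this is precisely (C2). Write $P[u]=\{p_{\ell(u)},\dots,p_{r(u)}\}$.

\begin{proof}[Proof of Theorem~\ref{thm:pt}]
Besides the marker, store the set $S$ of points covered so far, initially empty. Admit $u$, subject to the marker, if $S\cap P[u]$ is exactly the set of points of $P$ below $u$. Then add $u\cap P$ to $S$. Accept if $S=P$. For perfect matchings, allow only segments.

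Suppose $u$ is read before $v$. The vertices of $u$ in $P[v]$ are in $S$ when $v$ is read, so they are below $v$. The vertices of $v$ in $P[u]$ are not in $S$ just after $u$ is read, so they are above $u$. On the common $x$-range, the height of the lower boundary of $v$ minus that of the upper boundary of $u$ is piecewise linear. We have just seen that it is positive at all breakpoints and at both ends, so it is positive throughout. Hence $u\under v$ and $u\cap v=\emptyset$. Every sequence read is therefore canonical, and every accepted one is a convex partition.

Conversely, consider a unit $u$ in the canonical order of a convex partition. By (C1), a point of $P$ below $u$ is covered before $u$, and a point above $u$ is covered after $u$. The points in $u$ are covered by $u$ alone. So this order is accepted.

A transition is determined by $m$, $\ell(u)$, $r(u)$ and the set $X=(S\setminus P[u])\cup(u\cap P)$. Indeed, $u$ is the convex hull of $X\cap P[u]$, and $u$ determines $S\cap P[u]$. This gives $O(2^nn^3)$ transitions.
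\end{proof}

\subsection{Subdivisions}\label{sec:sd}

\begin{proof}[Proof of Theorem~\ref{thm:sd}]
Besides the marker, store a chain $\gamma$, initially the lower hull of $P$. Admit a face $u$, subject to the marker, if its lower boundary is part of $\gamma$. Then replace that part by the upper boundary of $u$. Accept if $\gamma$ is the upper hull of $P$. For triangulations, allow only triangles.

By induction, the faces read tile the region between the lower hull and $\gamma$, and the next face lies on top of this region. So every sequence read is canonical, and every accepted one is a convex subdivision.

Conversely, suppose that the canonical order of a subdivision has been read up to, but not including, the face $u$. The interior of $u$ avoids the tiled region, so $\gamma\under u$. A point above $\gamma$ and below $u$ would belong to a later face, contrary to (C1). So the lower boundary of $u$ is part of $\gamma$, and $u$ is admitted. After the last face, $\gamma$ is the upper hull.

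A transition is determined by $m$, $\ell(u)$, $r(u)$ and the set $X$ of all vertices of $\gamma$ and $u$. Again $u$ is the convex hull of $X\cap P[u]$, and it determines the vertices of $\gamma$ in $P[u]$. This gives $O(2^nn^3)$ transitions.
\end{proof}

\section{Representations of Combination Graphs}\label{sec:rep}

We count arithmetic operations at unit cost. All our states, including those of Section~\ref{sec:span}, can be encoded by $O(n)$ bits and stored in a trie. Since convex hulls of sorted points take linear time, a transition can be tested and carried out in time $O(n)$.

If the units are segments, we explore the automaton from its start state and try all $O(n^2)$ segments in each state. For Theorems~\ref{thm:pt} and~\ref{thm:sd}, we instead run through the $O(2^nn^3)$ tuples $(m,\ell,r,X)$, decode and check each in time $O(n)$, and keep the reachable transitions. In both cases the time is $O(c^nn^4)$, with $c$ as in the last column of Table~\ref{tab:bases}.

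One pass in topological order counts the $\bot$-$\top$ paths. After deleting the vertices from which $\top$ cannot be reached, backtracking lists the paths. It takes $O(n)$ steps per path, since each object has $O(n)$ units.

\section{Enumeration with Polynomial Delay}

The argument in this section is the one in \cite{W17}, where it is credited to Welzl. The auxiliary matchings come from \cite{GNT00}.

\begin{proof}[Proof of Theorem~\ref{thm:enum}]
On a set of even size, form an \emph{easy} matching as follows. Join the leftmost point to another point so that their line has an even number of points on each side, and recurse on both sides. Easy matchings are crossing-free, can be listed with polynomial delay, and can be recognized in polynomial time. Sorting the possible partners by slope gives the Catalan recurrence, so there are $N=\Omega(2^n/n^{3/2})$ of them. For odd $n$ there are no perfect matchings, and for convex partitions we use the easy matchings of $P\setminus\{p_1\}$ together with the unit $\{p_1\}$.

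Cut the construction of the combination graph into at most $N$ rounds of polynomial length. In each later round, generate one object and output it unless it is easy. At most $2N$ rounds have no output. After every second such round, output a new easy object. At the end, output the remaining easy objects.
\end{proof}

\section{Spanning Trees and Spanning Cycles}\label{sec:span}

To handle connectivity, we remember which of the points that may still receive an edge are already connected. As observed in \cite{NHMY20}, planarity makes this cheap.

\begin{lemma}\label{lem:bits}
Let $G$ be a crossing-free graph on $P$, and let $L\subseteq P$ contain no point below an edge of $G$. Partition $L$ into blocks according to the components of $G$. This partition is determined by $L$ and two bits per point of $L$, which say whether it is leftmost in its block and whether it is rightmost.
\end{lemma}

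\begin{proof}
Suppose that $a,b,c,d\in L$ occur in this order from left to right, with $a,c$ in one block and $b,d$ in another. Take paths in $G$ from $a$ to $c$ and from $b$ to $d$. Extend their ends vertically to a horizontal line above $P$. We get two disjoint arcs in a half-plane whose ends alternate on its boundary, which is impossible. Hence, in a scan from left to right, every point that does not open a block belongs to the most recently opened block that is not yet closed.
\end{proof}

\subsection{Spanning Trees}

\begin{proof}[Proof of Theorem~\ref{thm:st}]
Run the automaton of Section~\ref{sec:pg}, and call a point of $P$ \emph{live} if it is on or above the current chain $\gamma$. The chain only rises, and it contains each segment just after that segment is read. Hence all segments read lie on or below $\gamma$, and all future segments have live endpoints.

Add to the state the partition of the live points according to the components of the graph read so far. Initially all blocks are singletons. On reading $f$, merge the blocks of its endpoints and delete the points below $\gamma\vee f$. Refuse $f$ also if its endpoints were in the same block, or if some block becomes empty. Accept if there is just one block.

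The graph read is always a forest, and each of its components has a block. So accepted sequences are spanning trees. Conversely, the canonical order of a spanning tree never closes a cycle. Nor does it empty a block: that component would receive no further edge, and would not contain $p_1$, which is always live. So this order is accepted.

Points above $\gamma$ are singleton blocks, and Lemma~\ref{lem:bits} applies to the vertices of $\gamma$. Thus chain and partition together are determined by one of five symbols per point: ``not on $\gamma$'', or one of four pairs of bits. With the marked edge there are $O(5^nn)$ states, each with at most $n^2$ transitions.
\end{proof}

\subsection{Spanning Cycles}\label{sec:sc}

\begin{proof}[Proof of Theorem~\ref{thm:sc}]
Here the degrees make the chain unnecessary. Call a point \emph{live} if its current degree is less than $2$. Store the marker of Section~\ref{sec:pt} and a partition of the live points into singletons (isolated points) and pairs (the ends of a path). Initially all blocks are singletons. Admit a segment $f$, subject to the marker, if
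\begin{enumerate}
\item[(i)] its endpoints are live, no point below $f$ is live, and every point above $f$ is a singleton; and
\item[(ii)] its endpoints do not form a pair, unless this pair is the only block.
\end{enumerate}
Then merge the blocks of the endpoints, and delete each endpoint that was in a pair. Accept if no live point remains.

By (ii), the segments read form vertex-disjoint paths until a final step closes a path through all $n\ge3$ points. In particular, no segment is read twice. If $e$ is read before $f$, then by (i) no endpoint of $f$ is below $e$ and no endpoint of $e$ is above $f$. Comparing the two segments at the ends of their common $x$-range gives $e\under f$. So every sequence read is canonical, and every accepted one is a crossing-free spanning cycle.

Conversely, take the canonical order of such a cycle. By (C1), both edges at a point below $f$ precede $f$, and both edges at a point above $f$ follow it. This gives (i). Condition (ii) holds because only the last edge closes a cycle. So this order is accepted.

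By (i), no live point is below a segment already read, and Lemma~\ref{lem:bits} applies. Each point is not live, or a singleton, or the left or right member of a pair. With the marker there are $O(4^nn)$ states, each with at most $n^2$ transitions.
\end{proof}

\end{document}
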